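\documentclass[leqno,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{{\rm supp}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}

\title{A short proof of the rigidity of Julia sets\\ for H\'enon type maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dinh and Sibony showed that the Green current is the only positive
$\ddc$-closed current of mass 1 carried by the filled Julia set of a H\'enon
type map of $\C^2$. We deduce this theorem from Liouville's theorem and the
Cauchy-Schwarz inequality. The argument does not pass through the case of
closed currents, and it needs no estimate on potentials, no Hodge theory and no
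extension theorem for $\ddc$-closed currents. With a few standard tools added,
it gives the same result for every regular polynomial automorphism of $\C^k$,
which answers a question of Dinh and Sibony.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F80, 37F10, 32H50, 32U40.

\tableofcontents

\section{Introduction} \label{intro}

This note gives an elementary proof of a uniqueness theorem for currents in the
dynamics of polynomial automorphisms.

Let $f$ be a H\'enon type map of $\C^2$, that is, a finite composition of maps
$$h_j(z,w)=(p_j(z)+a_jw,z),$$
where $a_j\in\C^*$ and the $p_j$ are polynomials of degree at least 2. Put
$d:=\prod\deg p_j$ and let $K_+$ be the set of points with bounded forward
orbit. The boundary $J_+$ of its closure $\overline K_+$ in $\P^2$ is the Julia
set of $f$. It carries the Green current $T_+$, which is positive, closed and
of mass 1.

Forn\ae ss and Sibony proved that $\overline K_+$ supports no other positive
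closed $(1,1)$-current of mass 1 \cite{FS94}. Dinh and Sibony then obtained the
same conclusion among all positive $\ddc$-closed currents
\cite[Theorem 6.5]{DS14}. In their terminology, $\overline K_+$ and $J_+$ are
{\it very rigid}. This is the statement that we reprove, see
Theorem \ref{th_rigid}. The larger class matters because the currents produced
by Nevanlinna theory, for instance from stable manifolds, are a priori only
$\ddc$-closed.

The proof in \cite{DS14}, which is the only one we know of, has two stages.
Closed currents are handled through their quasi-potentials, using the
compactness and the uniform exponential integrability of quasi-plurisubharmonic
functions. A $\ddc$-closed current is then shown to be closed. This second
stage relies on an extension theorem across the indeterminacy point, on Hodge
theory, and on the $L^2$ energy estimate of Forn\ae ss and Sibony \cite{FS05}.

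Our proof has one stage and uses none of these results. For a normalized
current $S$ on $K_+$ and a test form $\varphi$, consider the function of one
complex variable
$$F(t):=\big\langle S,A_t^*(f^n)_*\varphi\big\rangle,
\qquad\text{where}\quad A_t(z,w):=(tz,w).$$
We have $F(1)=\langle (f^n)^*S,\varphi\rangle$, whereas $F(0)$ does not depend
on $S$, because $A_0$ collapses $S$ onto a line. The function $d^{-n}F$ is
bounded on $\C$, and the equation $\ddc S=0$ forces it to be almost harmonic.
It is therefore almost constant. So $d^{-n}(f^n)^*S$ is almost independent of
$S$, and uniqueness follows from the invariance of $K_+$.

Several ingredients come from earlier work. The deformation by the maps $A_t$
was used by Dujardin \cite{Du}. It is the model for the structural discs of
Dinh-Sibony \cite{DS06}, see also Dinh-Nguy\^en-Sibony \cite{DNS}. In these
papers the deformed currents are closed, and one works with subharmonic
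functions of $t$. The gain of a factor $d^{-n/2}$ by applying the
Cauchy-Schwarz inequality to a cut-off function goes back to Bedford-Smillie
\cite{BS3}, see also \cite{Sibony}. The idea that a crude bound $M^n$ on
derivatives should cost only a factor $n$ is taken from
\cite[Theorem 6.6]{DS14}. What we add is the observation that, when $S$ is
merely $\ddc$-closed, $F$ still satisfies a weak differential inequality, and
that this inequality is enough for a Liouville theorem.

The method is insensitive to the bidegree. For a regular automorphism of
$\C^k$, the relevant Green current has some bidegree $(p,p)$. Its uniqueness
among closed currents on $\overline K_+$ was proved with super-potentials in
\cite[Theorem 5.5.4]{DS09}. Its uniqueness among $\ddc$-closed currents was
obtained for $p=1$, and left open for $p>1$, in \cite[Section 8]{DS14}. Vigny
recently treated some particular $\ddc$-closed currents, which have a bounded
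density with respect to the Green current \cite[Section 4]{Vigny}. We settle
the general case in Theorem \ref{th_higher}. Automorphisms of compact K\"ahler
manifolds, also studied in \cite{DS14}, are not considered here.

Section \ref{section_currents} contains three lemmas which involve no dynamics,
and Section \ref{section_Henon} the facts that we need about H\'enon type maps.
The rigidity theorem is proved in Section \ref{section_rigid}.
Section \ref{section_higher}, on higher dimension, is a complement and plays no
role in that proof.

\section{Vertical currents and almost harmonic functions}
\label{section_currents}

We use only the definitions and first properties of positive currents, for
which see \cite{Demailly}.

\medskip
\noindent
{\bf $\bullet$ Notation.}
Put $\dc:=\frac{i}{2\pi}(\overline\partial-\partial)$, so that $\ddc\log|t|$ is
the Dirac mass at $0\in\C$. Test functions and test forms are smooth with
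compact support. A current also acts on the smooth forms whose support meets
its own support in a compact set.

If $\rho$ and $u$ are smooth real functions, Leibniz' rule reads
\begin{equation} \label{eq_Leibniz}
\ddc(\rho u)=u\,\ddc\rho+\rho\,\ddc u+B,
\qquad B:=d\rho\wedge\dc u+du\wedge\dc\rho .
\end{equation}
For $\epsilon>0$, the forms $d(\epsilon\rho\pm u)\wedge\dc(\epsilon\rho\pm u)$
are positive. Expanding them gives the Cauchy-Schwarz inequality
\begin{equation} \label{eq_CS}
\pm B\leq \epsilon\,d\rho\wedge\dc\rho+\epsilon^{-1}du\wedge\dc u .
\end{equation}

\smallskip
\noindent
{\bf $\bullet$ Deformation of a vertical current.}
For $R>0$, define
$$E_R:=\big\{(z,w)\in\C^2,\ |z|\leq\max(R,|w|/2)\big\}.$$
In this section, $S$ is a positive $\ddc$-closed $(1,1)$-current on $\C^2$ with
support in $E_R$. The projection $\pi(z,w):=w$ is proper on $E_R$. So $\pi_*S$
is a non-negative harmonic function on $\C$, and by Liouville's theorem it is a
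constant $c(S)$. In other words,
\begin{equation} \label{eq_slice}
\langle S,\pi^*\beta\rangle=c(S)\int_\C\beta
\qquad\text{for every test 2-form $\beta$ on $\C$.}
\end{equation}

Define $A:\C\times\C^2\to\C^2$ by $A(t,z,w):=A_t(z,w):=(tz,w)$. Let
$\widetilde S$ be the pull-back of $S$ by the projection $(t,z,w)\mapsto(z,w)$.
This current is positive and $\ddc$-closed. To evaluate it on a form, one keeps
the terms containing $dt\wedge d\overline t$, integrates them in $t$, and
applies $S$.

Call a smooth $(1,1)$-form $\Phi$ on $\C^2$ {\it horizontal} if $|w|=o(|z|)$
when $(z,w)$ tends to infinity in $\supp(\Phi)$. Test forms are horizontal. For
such a form, if $(z,w)\in E_R$ and $(tz,w)\in\supp(\Phi)$ with $t$ in a given
compact set, then $|w|\leq|z|+O(1)\leq|w|/2+O(1)$, so $(z,w)$ stays bounded.
Hence the coordinate $t$ is proper on
$\supp(\widetilde S)\cap A^{-1}(\supp(\Phi))$, and
$$F_\Phi(t):=\langle S,A_t^*\Phi\rangle$$
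is a smooth function on $\C$. For every test 2-form $\sigma$ in the variable
$t$, we have
\begin{equation} \label{eq_Fubini}
\int_\C F_\Phi\,\sigma=\big\langle\widetilde S\wedge A^*\Phi,\sigma\big\rangle .
\end{equation}
Since $A_1$ is the identity and $A_0$ factors through $\pi$, we also get from
\eqref{eq_slice}
\begin{equation} \label{eq_ends}
F_\Phi(1)=\langle S,\Phi\rangle\qquad\text{and}\qquad
F_\Phi(0)=c(S)\int_{\{z=0\}}\Phi .
\end{equation}

\begin{lemma} \label{lemma_degree}
Let $P(z,w)=aw^m+(\text{terms of total degree}<m)$ be a polynomial, with
$a\neq0$ and $m\geq1$. Let $\beta\geq0$ be a test $2$-form on $\C$. Then
$\Theta:=P^*\beta$ is horizontal and $F_\Theta$ is constant, equal to
$m\,c(S)\int\beta$.

In particular, the mass of $S$ on a compact set is at most $C\,c(S)$, where $C$
depends only on that set, and $c(S)>0$ unless $S=0$.
\end{lemma}
\proof
On $\supp(\Theta)$ the polynomial $P$ is bounded, so
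$|w|^m=O\big((1+|z|+|w|)^{m-1}\big)$ and $\Theta$ is horizontal. Since $\Theta$
is closed, $\widetilde S\wedge A^*\Theta$ is $\ddc$-closed. By
\eqref{eq_Fubini}, $\int F_\Theta\,\ddc\rho=0$ for every test function $\rho$.
Thus $F_\Theta$ is harmonic and non-negative, hence constant. Its value is
given by \eqref{eq_ends} at $t=0$, because $P(0,\cdot)$ has degree $m$.

For the last assertion, take $t=1$ and the polynomials $P_1:=w$ and
$P_2:=w^2+z$. Their differentials are independent everywhere. So
$P_1^*\beta+P_2^*\beta$ is strictly positive on the given compact set as soon
as $\beta>0$ on a large enough disc.
\endproof

\begin{lemma} \label{lemma_volume}
If $\nu\geq0$ is a test $(2,2)$-form on $\C^2$, then the positive measure
$\widetilde S\wedge A^*\nu$ has total mass at most $c(S)\int\nu$.
\end{lemma}
\proof
Write $\nu=g(z,w)\,idz\wedge d\overline z\wedge idw\wedge d\overline w$. The
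only term of $A^*\nu$ containing $dt\wedge d\overline t$ is
$$g(tz,w)\,|z|^2\,idt\wedge d\overline t\wedge idw\wedge d\overline w .$$
Its integral in $t$ vanishes when $z=0$. When $z\neq0$, the change of variable
$\zeta=tz$ shows that this integral is $\pi^*(\pi_*\nu)$. So the mass is at
most $\langle S,\pi^*(\pi_*\nu)\rangle$, which equals $c(S)\int\nu$ by
\eqref{eq_slice}.
\endproof

\smallskip
\noindent
{\bf $\bullet$ A Liouville theorem with an error term.}
The next lemma is the mean value proof of Liouville's theorem, applied to a
function which is only almost harmonic. The point is that the a priori bound
$L$ enters only through its logarithm.

\begin{lemma} \label{lemma_Liouville}
Let $F$ be a smooth real function on $\C$, and let $L\geq2$ and $\delta>0$.
Assume that
\begin{enumerate}
\item[\rm(a)] $|F|\leq L$ on $\C$;
\item[\rm(b)] $|\nabla F|\leq L$ on the discs of radius $1/L$ centered at $0$
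and at $1$;
\item[\rm(c)]
$\big|\int F\,\ddc\rho\big|\leq
\delta\big(1+\|\rho\|_\infty+\int d\rho\wedge\dc\rho\big)$
for every real test function $\rho$.
\end{enumerate}
Then $|F(1)-F(0)|\leq C(1+\delta\log L)$, where $C$ is an absolute constant.
\end{lemma}
\proof
Fix a smooth radial probability measure $\sigma$ with support in the unit disc.
For $a\in\{0,1\}$ and $r>0$, let $\sigma_{a,r}$ be its image under
$t\mapsto a+rt$, and put $v_{a,r}:=\sigma_{a,r}*\log|\cdot|$. This function is
smooth and $\ddc v_{a,r}=\sigma_{a,r}$. It equals $\log|t-a|$ for $|t-a|\geq r$
and $\log r+O(1)$ for $|t-a|\leq r$.

Hence $\rho:=v_{a,L}-v_{a,1/L}$ is a test function with
$\|\rho\|_\infty=O(\log L)$, and
$\int d\rho\wedge\dc\rho=-\int\rho\,\ddc\rho\leq2\|\rho\|_\infty$. Using (b)
and then (c), we obtain
$$F(a)=\int F\sigma_{a,1/L}+O(1)=\int F\sigma_{a,L}+O(1+\delta\log L).$$
After rescaling, $\sigma_{1,L}-\sigma_{0,L}$ is the difference between the
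translate of $\sigma$ by $1/L$ and $\sigma$ itself, so its total variation is
$O(1/L)$. By (a), the two averages $\int F\sigma_{a,L}$ differ by $O(1)$.
\endproof

\section{H\'enon type maps on $\C^2$} \label{section_Henon}

Let $f$, $d$, $K_+$ and $J_+$ be as in the introduction. Clearly $f(K_+)=K_+$.
Denote by $I_+\in\P^2$ the point at infinity of the line $\{z=0\}$. Masses on
projective space are taken with respect to the Fubini-Study form $\omega$, of
volume 1.

Recall the definition of the Green current \cite{BS1,FS92,Sibony}. It is
$T_+:=\ddc G^+$, where $G^+:=\lim d^{-n}\log^+\|f^n\|$. This current is
positive and closed on $\C^2$, and $f^*T_+=d\,T_+$. Its extension by zero to
$\P^2$ is closed, has mass 1 and is supported on $J_+$. We use nothing else
about $T_+$.

The two lemmas below are forms of the classical degree computation and
filtration for H\'enon maps \cite{FM,BS1}.

\begin{lemma} \label{lemma_iterate}
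Let $\ell:=w+\lambda z$ with $\lambda\in\C$, and let $n\geq1$. Then
$\ell\circ f^{-n}$ is the sum of a non-zero multiple of $w^{d^n}$ and of terms
of smaller total degree.
\end{lemma}
\proof
Let $(P,Q)$ be a pair of polynomials such that $\deg P\leq\deg Q=m$ and the
homogeneous part of top degree of $Q$ is a multiple of $w^m$, with $m\geq1$.
The pair $h_j^{-1}(P,Q)=\big(Q,(P-p_j(Q))/a_j\big)$ has the same property, with
$m\deg p_j$ in place of $m$ and with a strict inequality between the degrees.
Start from $(z,w)$ and iterate.
\endproof

Let $D_R$ denote the closed bidisc $\{|z|\leq R,\ |w|\leq R\}$.

\begin{lemma} \label{lemma_filtration}
We have $\overline K_+\subset K_+\cup\{I_+\}$. For every $R$ large enough,
$K_+\subset E_R$ and the following holds. If
$$A_t(x)=f^n(y)\qquad\text{with}\quad
x\in E_R,\quad y\in D_R,\quad |t|\leq2,\quad n\geq0,$$
then the points $x,y,f(y),\ldots,f^n(y)$ all lie in $D_{2R}$.
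\end{lemma}
\proof
Fix $0<\eta\leq1/2$. For $R$ large, we have $|p_j(z)+a_jw|\geq2|z|$ on the set
$\{|z|>\max(R,\eta|w|)\}$. So each $h_j$, and hence $f$, sends this set into
itself and at least doubles $|z|$ there. In particular, this set does not meet
$K_+$. As $\eta$ is arbitrarily small, $K_+$ can cluster at infinity only at
$I_+$. The choice $\eta=1/2$ gives $K_+\subset E_R$.

The same reasoning for $f^{-1}$ shows that it sends the complement of
$E'_R:=\{|w|\leq\max(R,|z|/2)\}$ into itself. So $f(E'_R)\subset E'_R$, and the
forward orbit of $y$ stays in $E'_R$. Writing $x=(z,w)$, we get
$|w|\leq\max(R,|z|)$ and $|z|\leq\max(R,|w|/2)$. Hence $x\in D_R$ and
$f^n(y)\in D_{2R}$. Finally, a point of $E'_R\setminus D_{2R}$ satisfies
$|z|>\max(2R,|w|)$. By the first paragraph, its forward orbit never enters
$D_{2R}$. So none of $y,\ldots,f^n(y)$ is such a point.
\endproof

\section{Equidistribution and rigidity of Julia sets} \label{section_rigid}

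We can now state the theorem of Dinh and Sibony.

\begin{theorem} \label{th_rigid}
Let $f$ be a H\'enon type map of $\C^2$. Every positive $\ddc$-closed
$(1,1)$-current on $\C^2$ with support in $K_+$, or on $\P^2$ with support in
$\overline K_+$, is a multiple of $T_+$. Thus $\overline K_+$ and $J_+$ are
very rigid, and $T_+$ is the only such current of mass $1$ on either set.
\end{theorem}

It will follow from the next estimate, whose essential feature is its
uniformity with respect to the currents.

\begin{theorem} \label{th_equi}
Let $R>0$ and let $\varphi$ be a test $(1,1)$-form on $\C^2$. There is a
constant $C=C(f,R,\varphi)$ such that
$$\big|\big\langle (f^n)^*(S-S'),\varphi\big\rangle\big|\leq C\,n\,d^{n/2}$$
for all $n\geq1$ and all positive $\ddc$-closed $(1,1)$-currents $S,S'$ on
$\C^2$, with support in $E_R$, such that $c(S)=c(S')=1$.
\end{theorem}
\proof
The constants implicit in $\lesssim$ depend only on $f$, $R$ and $\varphi$.
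Increasing $R$, we can assume that Lemma \ref{lemma_filtration} applies and
that $\supp(\varphi)\subset D_R$. The four forms $i\,d\ell\wedge d\overline\ell$,
with $\ell=w+\lambda z$ and $\lambda\in\{0,1,-1,i\}$, are a basis of the
constant $(1,1)$-forms. Each of them agrees on $D_R$ with $\ell^*\beta$ for
some test 2-form $\beta\geq0$ on $\C$. So by linearity we can assume that
$$\varphi=\chi\,\theta\qquad\text{with}\quad\theta:=\ell^*\beta,$$
where $\chi$ is a real test function supported in $D_R$.

Put $\Phi:=(f^n)_*\varphi$ and $\Theta:=(f^n)_*\theta$, and let $F:=F_\Phi$ be
the function associated with $S$ in Section \ref{section_currents}. By
\eqref{eq_ends}, $F(1)=\langle(f^n)^*S,\varphi\rangle$ and $F(0)$ is the same
for $S$ and for $S'$. It is therefore enough to show that
$|F(1)-F(0)|\lesssim nd^{n/2}$. We check the three hypotheses of
Lemma \ref{lemma_Liouville}.

\smallskip
(a) Since $\Theta=(\ell\circ f^{-n})^*\beta$, Lemmas \ref{lemma_iterate} and
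\ref{lemma_degree} give
\begin{equation} \label{eq_Theta}
F_\Theta\equiv d^n\int\beta .
\end{equation}
As $\pm\Phi\leq\|\chi\|_\infty\Theta$, we get $|F|\lesssim d^n$ on $\C$.

\smallskip
(b) Let $|t|\leq2$ and differentiate $F(t)=\langle S,A_t^*\Phi\rangle$ under
the pairing. Only the points $x\in E_R$ with
$A_t(x)\in\supp(\Phi)\subset f^n(D_R)$ contribute. By
Lemma \ref{lemma_filtration}, such a point $x$ lies in $D_{2R}$, and so do
$A_t(x)$ and its first $n$ preimages under $f$. By the chain rule, the first
and second derivatives of $f^{-n}$ at $A_t(x)$ grow at most exponentially with
$n$. So the coefficients of $\Phi=(f^{-n})^*\varphi$ and their first
derivatives at $A_t(x)$ are $\lesssim M^n$, for a constant $M=M(f,R)\geq d$.
The mass of $S$ on $D_{2R}$ is $\lesssim1$ by Lemma \ref{lemma_degree}. Hence
$|\nabla F(t)|\lesssim M^n$.

\smallskip
(c) Let $\rho$ be a real test function of $t$. On $\C\times\C^2$, define
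$$u:=\chi\circ f^{-n}\circ A\qquad\text{and}\qquad
\Sigma:=\widetilde S\wedge A^*\Theta .$$
The current $\Sigma$ is positive and $\ddc$-closed, and $t$ is proper on its
support. So $\langle\Sigma,\ddc(\rho u)\rangle=0$. Since
$A^*\Phi=u\,A^*\Theta$, identities \eqref{eq_Fubini} and \eqref{eq_Leibniz}
give
\begin{equation} \label{eq_key}
\int F\,\ddc\rho=\langle\Sigma,u\,\ddc\rho\rangle
=-\langle\Sigma,\rho\,\ddc u+B\rangle .
\end{equation}
Fix a positive test $(1,1)$-form $\gamma$ on $\C^2$ such that
$\pm\ddc\chi\leq\gamma$ and $d\chi\wedge\dc\chi\leq\gamma$. Then $\pm\ddc u$
and $du\wedge\dc u$ are bounded above by $A^*(f^n)_*\gamma$. Using
\eqref{eq_CS}, we deduce that
$$\Big|\int F\,\ddc\rho\Big|\leq
\epsilon\,\langle\Sigma,d\rho\wedge\dc\rho\rangle
+\big(\|\rho\|_\infty+\epsilon^{-1}\big)
\int\widetilde S\wedge A^*(f^n)_*(\theta\wedge\gamma).$$
By \eqref{eq_Fubini} and \eqref{eq_Theta}, the pairing on the right is
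$\lesssim d^n\int d\rho\wedge\dc\rho$. By Lemma \ref{lemma_volume}, the last
integral is at most $\int(f^n)_*(\theta\wedge\gamma)=\int\theta\wedge\gamma$,
which does not depend on $n$. The choice $\epsilon:=d^{-n/2}$ yields
$$\Big|\int F\,\ddc\rho\Big|\lesssim
d^{n/2}\Big(1+\|\rho\|_\infty+\int d\rho\wedge\dc\rho\Big).$$

\smallskip
So Lemma \ref{lemma_Liouville} applies with $L\lesssim M^n$ and
$\delta\lesssim d^{n/2}$. It gives $|F(1)-F(0)|\lesssim nd^{n/2}$.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_rigid}.}
Choose $R$ with $K_+\subset E_R$. Let $S\neq0$ be a positive $\ddc$-closed
$(1,1)$-current on $\C^2$ with support in $K_+$. The currents
$S_n:=(f^n)_*S$ and $T_+$ have the same properties, so $c(S_n)$ and $c(T_+)$
are strictly positive. Apply Theorem \ref{th_equi} to $S_n/c(S_n)$ and
$T_+/c(T_+)$, and divide by $d^n$. For every test form $\varphi$, we obtain
$$\Big\langle\frac{S}{d^n\,c(S_n)}-\frac{T_+}{c(T_+)},\varphi\Big\rangle
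=O(nd^{-n/2}).$$
Thus the non-zero current $T_+$ is a limit of multiples of $S$. It follows that
$S=\kappa T_+$ for some constant $\kappa$.

Let now $S$ be a positive $\ddc$-closed $(1,1)$-current on $\P^2$ with support
in $\overline K_+\subset K_+\cup\{I_+\}$. By the first part, $S=\kappa T_+$
outside $I_+$, with $\kappa\geq0$. Since $T_+$ has no mass at $I_+$, the
current $S-\kappa T_+$ is positive, $\ddc$-closed and supported at this point.
Choose a smooth function $v$ on $\P^2$ with $\ddc v=\omega$ near $I_+$. The
mass of $S-\kappa T_+$ is $\langle S-\kappa T_+,\ddc v\rangle=0$. So
$S=\kappa T_+$ on $\P^2$, and $\kappa$ is the mass of $S$. The last assertion
follows because $\supp(T_+)\subset J_+\subset\overline K_+$.
\hfill $\square$

\begin{remark} \rm
Theorem \ref{th_equi} shows that $d^{-n}(f^n)^*S$ converges to a multiple of
$T_+$ with speed $nd^{-n/2}$. For closed currents,
\cite[Theorem 6.6]{DS14} gives the better speed $nd^{-n}$. We do not recover
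it, and it is not needed for rigidity.
\end{remark}

\section{Regular automorphisms in higher dimension} \label{section_higher}

Let $f$ be a polynomial automorphism of $\C^k$. Let $I_\pm$ be the
indeterminacy sets of $f^{\pm1}$ in $\P^k$ and $d_\pm$ the degrees of these
maps, and put $d:=d_+$. Assume that $f$ is {\it regular}, that is, $I_+$ and
$I_-$ are non-empty and disjoint. Define $K_+$ as before. Positivity is meant
in the strong sense.

We use the following facts from Sibony \cite[Chapter 2]{Sibony}. There are
integers $p,q\geq1$ with $p+q=k$, $\dim I_+=q-1$ and $\dim I_-=p-1$, and we
have $\overline K_+=K_+\cup I_+$. The functions
$G^\pm:=\lim d_\pm^{-n}\log^+\|f^{\pm n}\|$ satisfy
$G^\pm\circ f^{\pm1}=d_\pm G^\pm$, and $G^\pm-\log^+\|\cdot\|$ extends to a
continuous function on $\P^k\setminus I_\pm$. Finally, $T_+^p:=(\ddc G^+)^p$
defines a positive closed $(p,p)$-current of mass 1 on $\P^k$, supported on
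$\overline K_+$, with $f^*T_+^p=d^p\,T_+^p$.

\begin{theorem} \label{th_higher}
The only positive $\ddc$-closed $(p,p)$-current of mass $1$ on $\P^k$ with
support in $\overline K_+$ is $T_+^p$.
\end{theorem}

We will also use the extension theorem of Alessandrini and Bassanelli
\cite{AB}: a positive $\ddc$-closed current of bidimension $(q,q)$, defined
outside an analytic set of dimension less than $q$, has locally finite mass
near this set, and the $\ddc$ of its extension by zero is (weakly) negative. On
$\P^k$, this extension is then $\ddc$-closed by Stokes' formula.

In view of the dimensions of $I_\pm$, we can choose linear coordinates
$(z,w)\in\C^p\times\C^q$ such that the closure of $\{w=0\}$ avoids $I_+$ and
the closure of $\{z=0\}$ avoids $I_-$. Define $\pi$, $A$, $A_t$ and
$\widetilde S$ as in Section \ref{section_currents}. Then $\pi$ is proper on
$K_+$, and $A$ extends to a continuous map from $\C\times\overline K_+$ to
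$\P^k$. The next lemma replaces \eqref{eq_slice} and
Lemmas \ref{lemma_degree} and \ref{lemma_volume}.

\begin{lemma} \label{lemma_masses}
Let $S$ be a positive $\ddc$-closed $(p,p)$-current on $\P^k$ with support in
$\overline K_+$, and let $\|S\|$ be its mass. Then
$\langle S,\pi^*\beta\rangle=\|S\|\int\beta$ for every test $(q,q)$-form
$\beta$ on $\C^q$. Moreover, for $t\neq0$ and $n\geq1$,
$$\int_{\C^k}S\wedge A_t^*(f^n)_*\omega^q\leq d^{pn}\|S\|,
\qquad
\int_{\C\times\C^k}\widetilde S\wedge A^*(f^n)_*\omega^{q+1}
\leq C\,d^{(p-1)n}\|S\|,$$
where $C$ depends only on $k$ and $p$.
\end{lemma}
\proof
Let $T$ be a positive $\ddc$-closed current and $\Omega$ a positive closed
current on $\P^k$, of complementary bidegrees, one of them being smooth. By the
$\ddc$-lemma, $\Omega$ differs from $\|\Omega\|$ times a power of $\omega$ by a
$\ddc$-exact term. Hence
\begin{equation} \label{eq_Bezout}
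\langle T,\Omega\rangle=\|T\|\,\|\Omega\| .
\end{equation}
Currents of either type can be made smooth by averaging over automorphisms of
$\P^k$ close to the identity. This preserves the type and the mass, and the
convergence is locally uniform wherever the current was already smooth.

For the first assertion we can assume $\beta\geq0$. Then $\pi^*\beta$ is an
average of linear subspaces. So it is a positive closed current of mass
$\int\beta$ on $\P^k$, and it is smooth near $\overline K_+$. Regularize it and
apply \eqref{eq_Bezout}.

The form $(f^n)_*\omega^s$ is smooth on $\C^k$ and defines a positive closed
current on $\P^k$. Its mass $\int_{\C^k}\omega^s\wedge(f^n)^*\omega^{k-s}$ is
at most $d^{(k-s)n}$ by B\'ezout's theorem. Since $A_t$ is an automorphism of
$\P^k$ for $t\neq0$, the first inequality follows from regularization,
\eqref{eq_Bezout} and Fatou's lemma.

For the second inequality, regularize first $\Omega:=(f^n)_*\omega^{q+1}$ and
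then $S$. The integral is lower semi-continuous in each of these two limits, so
we can assume that $\Omega$ and $S$ are smooth on $\P^k$. Let $\Gamma$ be the
closure of the graph of $A$ in $\P^1\times\P^k\times\P^k$, and let
$\pr_1,\pr_2$ be its projections to the two copies of $\P^k$. Applying
\eqref{eq_Bezout} once on each copy, we find that the integral is
$$\int_\Gamma\pr_1^*S\wedge\pr_2^*\Omega
=\|S\|\int_\Gamma\pr_1^*\omega^p\wedge\pr_2^*\Omega
=\|S\|\,\|\Omega\|\int_\Gamma\pr_1^*\omega^p\wedge\pr_2^*\omega^{q+1}.$$
This gives the result, since $\|\Omega\|\leq d^{(p-1)n}$.
\endproof

\noindent
{\bf Proof of Theorem \ref{th_higher}.}
Test $(q,q)$-forms on $\C^k$ are spanned by the forms $\varphi=\chi\theta$,
where $\chi$ is a real test function and $\theta$ is a positive form with
constant coefficients. Fix such a form. Let $S$ be as in
Lemma \ref{lemma_masses}, of mass 1, and put
$F(t):=\langle S,A_t^*(f^n)_*\varphi\rangle$. This function is smooth because
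$\pi$ is proper on $K_+$. By the lemma,
$F(0)=\int_{\{z=0\}}(f^n)_*\varphi$ does not depend on $S$. We check the
hypotheses of Lemma \ref{lemma_Liouville}, with constants independent of $S$
and $n$.

\smallskip
(a) As $\pm\varphi\lesssim\omega^q$, Lemma \ref{lemma_masses} gives
$|F|\lesssim d^{pn}$ on $\C^*$, and hence on $\C$.

\smallskip
(b) The sets $A_0(\overline K_+)$ and $A_1(\overline K_+)$ avoid $I_-$. So
there is a compact neighbourhood $\Delta$ of $\{0,1\}$ such that the compact
set $Z:=A(\Delta\times\overline K_+)$ avoids $I_-$. Let $b$ be the maximum of
$G^-$ on $\supp(\chi)$. The set $Z\cap\{G^-\leq b\}$ is compact in $\C^k$, so
$G^+$ is bounded on it by some constant $b'$.

Suppose that $A_t(x)=f^n(y)$ with $t\in\Delta$, $x\in K_+$ and
$y\in\supp(\chi)$. Along forward orbits, $G^-$ is non-increasing and $G^+$ is
non-decreasing. So $f^n(y)\in Z\cap\{G^-\leq b\}$, and the points
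$y,\ldots,f^n(y)$ lie in $\{G^-\leq b,\ G^+\leq b'\}$. This set is compact
because $I_+\cap I_-=\varnothing$. Since $\pi(x)=\pi(f^n(y))$, the point $x$
also lies in a fixed compact set. As in Theorem \ref{th_equi}, the chain rule
gives $|\nabla F|\lesssim M^n$ on $\Delta$, for some constant $M\geq d^p$.

\smallskip
(c) With $u:=\chi\circ f^{-n}\circ A$ and
$\Sigma:=\widetilde S\wedge A^*(f^n)_*\theta$, identity \eqref{eq_key} still
holds, because $\rho u$ has compact support in $\C\times K_+$. Its right hand
side only involves points sent into $\supp(\chi)$ by $f^{-n}\circ A$. On
$\supp(\chi)$ we have $\theta\lesssim\omega^q$, $\pm\ddc\chi\lesssim\omega$ and
$d\chi\wedge\dc\chi\lesssim\omega$. So \eqref{eq_CS} and
Lemma \ref{lemma_masses} imply that
$$\Big|\int F\,\ddc\rho\Big|\lesssim
\epsilon\,d^{pn}\int d\rho\wedge\dc\rho
+\big(\|\rho\|_\infty+\epsilon^{-1}\big)d^{(p-1)n}.$$

\smallskip
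Take $\epsilon:=d^{-n/2}$. Lemma \ref{lemma_Liouville} applies with $L$ a large
constant times $M^n$ and $\delta\lesssim d^{pn-n/2}$. Comparing $S$ with
$T_+^p$, we get
\begin{equation} \label{eq_higher}
\big|\big\langle d^{-pn}(f^n)^*S-T_+^p,\varphi\big\rangle\big|
\lesssim nd^{-n/2}\qquad\text{uniformly in } S .
\end{equation}

By the extension theorem, the part of $S$ carried by $I_+$ is $\ddc$-closed. It
vanishes on the forms $\pi^*\beta$, so it is zero by the first assertion of
Lemma \ref{lemma_masses}. Thus $S$, and likewise $T_+^p$, has all its mass in
$\C^k$. By the extension theorem again, $(f^n)_*S$ extends from $\C^k$ to a
positive $\ddc$-closed current $S_n\neq0$ on $\P^k$ with support in
$\overline K_+$. Applying \eqref{eq_higher} to $S_n/\|S_n\|$, we see that
$T_+^p$ is a limit of multiples of $S$ on $\C^k$. The two currents are
therefore proportional. Both have mass 1, so they are equal.
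\hfill $\square$

\end{document}
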